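# Recognizing RAC graphs with one or two bends per edge is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a RAC$_k$ drawing, every edge has at most $k$ bends and all crossings are at right angles. Every graph has a RAC$_3$ drawing, and Schaefer showed that RAC$_0$-drawability is ∃ℝ-complete. For the two remaining cases, even NP-hardness was open. We prove that both are ∃ℝ-complete, and that in both cases drawings can require doubly exponential size.

## 1. Introduction

In a *RAC$_k$ drawing* of a simple graph, the vertices are distinct points, and each edge is a simple polygonal path with at most $k$ bends that contains no other vertex. Two edges meet only at a common endpoint or at right-angle crossings interior to their segments.

**Previous results.** Didimo, Eades and Liotta [8] introduced these drawings and showed that three bends suffice for every graph. With two bends, only linearly many edges can be drawn [5]. For $k=0$, recognition is NP-hard (Argyriou, Bekos and Symvonis [4]), lies in ∃ℝ (Bieker [6]), and is ∃ℝ-complete (Schaefer [12, 13]). Here ∃ℝ ⊇ NP is the class of problems that reduce in polynomial time to the existential theory of the reals.

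Recognition for $k=1,2$ is Problem 6 of the survey [9]. It is posed again in [1, 2], and Schaefer [12] calls it "tantalizingly open". Parameterized algorithms are known [7], and RAC$_1$ graphs can always be drawn on a grid of doubly exponential area [13]. To my knowledge, no hardness result was known for either case.

**New results.**

**Theorem 1.** *For $k=1$ and for $k=2$, deciding whether a graph has a RAC$_k$ drawing is ∃ℝ-complete.*

The input is an abstract graph, with no embedding or other constraint. Both problems are therefore NP-hard, and neither is in NP unless NP = ∃ℝ. This completes the classification of RAC recognition by number of bends.

**Theorem 2.** *There is $\kappa>0$ such that, for $k\in\{1,2\}$ and infinitely many $n$, some $n$-vertex graph has a RAC$_k$ drawing, but in every such drawing the ratio of the largest to the smallest vertex distance is at least $2^{2^{n^\kappa}}$.*

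So the doubly exponential form of the grid bound in [13] cannot be avoided.

**Method.** Bends give an edge enough freedom to evade the rigid gadgets used for straight-line drawings. We instead repeat one small graph polynomially many times. In any drawing, randomly sampled copies use up all their freedom avoiding each other. They then form narrow straight lanes, which confine a second layer of copies. This lets us simulate arrangements of segments with prescribed crossings, and we show that these encode strict polynomial inequalities.

Several ingredients have precedents. Two-colouring perpendicular segments goes back to [8]. The use of an intermediate drawing model, of repetition to obtain uncrossed parts, and of perpendicular diagonals to compare lengths follows [12]. The count of four ports and two planar layers behind Lemma 10 appears for axis-parallel drawings in [3].

## 2. Outline of the reduction

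### Systems

A *system* is a set of constraints on positive real variables, each of one of the forms
$$\alpha_1+\dots+\alpha_r<\beta_1+\dots+\beta_s,\qquad \alpha\beta<\gamma^2,\qquad \gamma^2<\alpha\beta ,$$
where $r,s\ge1$. A *tight point* is a positive assignment that is a limit of solutions, turns every constraint into an equality, and has $\alpha<\beta$ in every quadratic constraint.

**Lemma 3.** *It is ∃ℝ-hard to distinguish systems with a tight point from systems with no solution.*

*Proof.* We use the theorem of Mnëv and Shor [11, 14] (see [10]): given an orientation, clockwise or counterclockwise, for each triple of $n$ indices, it is ∃ℝ-complete to decide whether some points $(\xi_i,\eta_i)$ have these orientations. Each condition has the form
$$\xi_j\eta_i+\xi_l\eta_j+\xi_i\eta_l<\xi_i\eta_j+\xi_j\eta_l+\xi_l\eta_i .$$

Introduce one variable $e$, and new variables $g,t$ for each occurrence of a product $\xi\eta$. For an occurrence on the left, require $\xi\eta<g^2$ and $g^2<et$. For one on the right, require $et<g^2$ and $g^2<\xi\eta$. Replace the condition by $t_1+t_2+t_3+s<t_4+t_5+t_6$, with $s$ new. Any solution gives the required points.

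Conversely, given the points, translate them so that $1<\xi_i<\eta_j$ for all $i,j$. Put $e=1$, $g=\sqrt{\xi\eta}$ and $t=\xi\eta$, and let $s$ be the slack. Arbitrarily small changes of the $g$'s, then the $t$'s, then the $s$'s make all inequalities strict. So this is a tight point. ∎

### Rods and schemes

A *rod* is a simple polygonal path of three segments, directed from its *tail* to its *head*. The middle segment is its *stick*, and the other two are its *legs*. The direction of a rod is that of its stick. In an *arrangement*, two rods meet only at common ends or at a right-angle crossing interior to both sticks. In particular, legs are never crossed.

A *scheme* consists of *hubs* and formal rods. Each formal rod has:

- a tail hub and a different head hub;
- a *label* in $\{\pm e_1,\pm e_2\}$;
- an ordered list of the rods *linked* to it.

Linking is symmetric. Linked rods have perpendicular labels and no common hub. A *block* is a connected component of the linking relation.

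A *realization* places the hubs at distinct points and draws the rods as an arrangement such that:

1. each rod crosses the rods in its list, in that order;
2. each block has its own orthonormal basis $(e_1,e_2)$ in which the direction of each of its rods equals the label.

Unlisted crossings are allowed. A *fresh* rod is one whose two hubs are used nowhere else. We always draw its legs very short.

**Proposition A.** *From a system one can compute a scheme in polynomial time with the following properties. If the system has a tight point, the scheme is realizable. If the scheme is realizable, the system has a solution.*

**Proposition B.** *Let $k\in\{1,2\}$. From a scheme one can compute in polynomial time a graph $G$ whose vertices include the hubs. If the scheme is realizable, $G$ has a RAC$_k$ drawing. Conversely, every RAC$_k$ drawing of $G$ yields a realization with the hubs at the same points.*

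Lemma 3 and these propositions give the hardness in Theorem 1. For membership in ∃ℝ, take the coordinates of vertices and bends as variables; being a RAC$_k$ drawing is then a polynomial-size Boolean combination of polynomial conditions. Section 3 proves Proposition A, and Sections 4–6 prove Proposition B.

## 3. From systems to schemes

Take three disjoint copies of the system. Replace each occurrence of a variable $\alpha$ by a new variable $\alpha'$. Add the *copy constraint* $\alpha<\alpha'$ if the occurrence is on the smaller side, and $\alpha'<\alpha$ otherwise. A tight point extends to the new system. A solution of any one of its three *parts* gives a solution of the original system.

### 3.1 The layout

We describe a straight-line drawing, the *layout*, using the values at a tight point. Its combinatorial structure depends only on the system, and only that structure is used to define the scheme.

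Each variable gets a vertical strip, its *column*, whose width is its value. Each constraint gets a horizontal strip, its *row*. Columns are pairwise disjoint, and so are rows. Each occurrence of a variable gets a rectangular *box* in the corresponding row, spanning the column. The box is *minor* if the occurrence is on the smaller side of its constraint, and *major* otherwise.

From bottom to top, first place the rows $\alpha'<\alpha$, then the rows $\alpha<\alpha'$, then the rest. In each column, the minor boxes then lie all above or all below the major boxes. Order the columns so that the variables of each non-copy constraint appear from left to right as $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_s$ or as $\beta,\alpha,\gamma$.

A box has corners $a$ (bottom left), $d$ (bottom right), $c$ (top right) and $m$ (top left). The $\gamma$-box of a quadratic constraint has height $\beta$, and has a further vertex $b$ on its left side at height $\alpha$. Every other box is a square, with $b=m$. The edges of a box are its boundary edges and the *diagonals* $ac$ and $bd$. The diagonals cross at a right angle; for a $\gamma$-box this is the equation $\gamma^2=\alpha\beta$.

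The boxes are positioned and joined as follows.

- **Columns.** Join consecutive boxes by two vertical edges that continue their left and right sides.
- **Linear rows.** The bottom of each $\alpha_{i+1}$ is level with the top of $\alpha_i$. The tops of $\alpha_r$ and $\beta_1$ are level. The top of each $\beta_{j+1}$ is level with the bottom of $\beta_j$. Hence the bottoms of $\alpha_1$ and $\beta_s$ are level. Join each of these $r+s$ pairs of sides by a horizontal edge. Copy rows are the case $r=s=1$, mirrored if necessary.
- **Quadratic rows.** The three bottoms are level, and consecutive ones are joined. Horizontal edges join the top of the $\alpha$-square to the vertex $b$ of the $\gamma$-box, and the top of the $\beta$-square to its vertex $m$.

A *rail* is a maximal horizontal or vertical path. Each vertex lies on one rail of each kind, and receives a sign on each:

| box | on vertical rails | on horizontal rails |
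|---|---|---|
| minor | $a,b,m$: $-$;  $c,d$: $+$ | $a,d$: $+$;  $b,m,c$: $-$ |
| major | $a,b,m$: $+$;  $c,d$: $-$ | $a,d$: $-$;  $b,m,c$: $+$ |

Along each rail the sign changes exactly once, except in columns with only one kind of box.

A placement of the vertices in the plane is *good* if the following hold.

- **(G1)** Each horizontal edge keeps the strict left-to-right order of its ends, and each vertical edge keeps the strict bottom-to-top order.
- **(G2)** Along each rail, the transverse coordinate increases strictly from the $-$ end to the $+$ end. In a column with only one kind of box, we require instead that, going up, $x$ strictly decreases on the left rail and strictly increases on the right rail.
- **(G3)** $\langle c-a,\,d-b\rangle$ is negative for minor boxes and positive for major boxes.

**Lemma 4.** *A good placement of one part gives a solution of that part. If there is a tight point, there are good placements arbitrarily close to the layout.*

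*Proof.* By (G2), each rail has a *level*: a value of the transverse coordinate strictly above its $-$ vertices and strictly below its $+$ vertices. The two rails of a column diverge from an end where a horizontal edge joins them. By (G1), the left rail therefore lies entirely to the left of the right rail. So we can choose the right level larger than the left level. Their difference is the value we give to the variable.

Consider a box whose variable has value $w$. Let $h_1$ and $h_2$ be the levels of the horizontal rails through $c$ and $b$, each minus the level of the bottom rail. Put
$$X_1=x_c-x_a,\quad X_2=x_d-x_b,\quad Y_1=y_c-y_a,\quad Y_2=y_b-y_d .$$
The inner product in (G3) is $X_1X_2-Y_1Y_2$, and (G1) gives $Y_1+Y_2>0$.

In a minor box, $X_i>w$ and $Y_i<h_i$. Thus $Y_1Y_2>w^2$, so both $Y_i$ are positive. Hence
$$h_1,h_2>0\quad\text{and}\quad w^2<h_1h_2. \tag{1}$$
In a major box, $0<X_i<w$ and $Y_i>h_i$. Hence
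$$h_1,h_2>0\quad\Longrightarrow\quad h_1h_2<Y_1Y_2<w^2. \tag{2}$$

For a square, $h_1=h_2=:h$. So $h>w$ for a minor square and $h<w$ for a major square. In a linear row, the $h$'s of the minor squares and those of the major squares have the same sum, by telescoping. The linear constraint follows. In a quadratic row, the $\gamma$-box has $h_1=h_\beta$ and $h_2=h_\alpha$. If it is major, then $\alpha\beta<h_\alpha h_\beta<\gamma^2$. If it is minor, then $h_\alpha,h_\beta>0$ and $\gamma^2<h_\alpha h_\beta<\alpha\beta$.

For the second statement, take a solution close to the tight point and use its values as column widths. Make minor squares slightly taller than wide, and major squares slightly less tall than wide. In a linear row, do this so that the two sums of heights agree. In a quadratic row, change the heights so little that the strict inequality persists. Now (G1) and (G3) hold, and the rails are straight. A much smaller perturbation gives (G2). ∎

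### 3.2 Pins

A realization says nothing directly about where a hub lies relative to a stick. The following device supplies this information.

Let $Z$ be a rod with label $t$, let $\nu$ be a label perpendicular to $t$, and let $v$ be a hub. To *pin $v$ to the $\nu$-side of $Z$*, add four rods:

- Fresh rods $G_1,G_2$ with label $\nu$. They are linked to $Z$ and are consecutive, in this order, in its list.
- Rods $S_1,S_2$ with labels $-t,t$, both running from one new hub $w$ to $v$. The rod $S_i$ is linked to $G_i$, whose list is $(Z,S_i)$.

In a realization, $T=S_1\cup S_2$ is a simple closed curve, the *loop* of the pin. The pin *fails* if $v$ is not strictly on the $\nu$-side of the line through the stick of $Z$.

**Lemma 5.** *If a pin fails, the stick of $Z$ lies inside its loop.*

*Proof.* Take coordinates with the stick of $Z$ on the $x$-axis, $t=(1,0)$ and $\nu=(0,1)$. The stick of $G_i$ lies on a line $x=x_i$, with $x_1<x_2$. The stick of $S_i$ is at a height $y_i>0$, and $y_v\le0$. Choose $0<\varepsilon<\min(y_1,y_2)$ with $\varepsilon\ne y_w$.

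A leg of $S_i$ cannot cross $G_i$. So if it reaches height $\varepsilon$, it does so on the same side of $G_i$ as the stick end at which it starts.

Traverse $T$ forwards along $S_2$ and backwards along $S_1$. Only two legs can cross height $\varepsilon$ upwards: the tail leg of $S_2$ and the head leg of $S_1$. Both do so to the left of $x_2$. The head leg of $S_2$ crosses this height downwards, to the right of $x_2$. Hence $T$ has nonzero winding number around $(x_2,\varepsilon)$.

This point is joined to $Z$ by a piece of $G_2$. Neither that piece nor the stick of $Z$ meets $T$. ∎

Conversely, suppose that $v$ is on the correct side and that an unobstructed segment joins it to an interior point $z$ of the stick. Then the pin can be drawn arbitrarily close to this segment. Let $G_1,G_2$ cross $Z$ near $z$. Put $w$ and the sticks of $S_1,S_2$ on one line just beside $Z$, with $w$ in the middle. The loop is a thin triangle with apex $v$, and the $G_i$ end just inside it.

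### 3.3 The scheme

The vertices of the layout are hubs. We add the following rods.

**Edges.** For each edge $uv$, take a rod $Y$ from $u$ to $v$ and two fresh rods $Z_u,Z_v$ linked to it. Pin $u$ behind $Z_u$ and $v$ ahead of $Z_v$, relative to the direction of $Y$. Pin $u$ and $v$ to opposite sides of $Y$. The list of $Y$ is: the side pin of $u$, then $Z_u$, then any other links, then $Z_v$, then the side pin of $v$.

If none of these four pins fails, $v-u$ has a positive component along $Y$ and a transverse component of prescribed sign. For rail edges, take labels from the layout and signs from (G2). In each box, link the rods $a\to c$ and $b\to d$, with labels $e_1$ and $e_2$. Prescribe for $c-a$ and $d-b$ the quadrants $(+,+)$ and $(+,+)$ in a major box, and $(+,-)$ and $(-,+)$ in a minor box. These quadrants imply (G3).

**Frames.** Closely surround each box by four fresh axis-parallel rods, linked at the four corners. Link them to the rods of the rail edges that leave the box. Join the middle of each boundary edge to the frame by a short fresh perpendicular rod linked to both.

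**Anchors.** Add hubs $P$, far to the left, and $Q$, far below. From the corners $a,m$ of the leftmost box of each row, run horizontal rods to $P$. From the corners $a,d$ of the lowest box of each column, run vertical rods to $Q$. Link each of these to the frame it leaves. Add one fresh vertical rod to the left of all columns, linked to all rods to $P$.

The remaining labels and list orders are read off from this picture, and do not depend on the values. All rail, frame and anchor rods lie in one block, the *main block*.

**Walls.** For each boundary edge $uv$ of a box, add two rods $A,B$ from $u$ to $v$ and two fresh rods $C,D$. Link them in a chain $A$–$C$–$D$–$B$, with labels $e_1,e_2,e_1,e_2$. They form a separate block, and $A\perp B$ in every realization.

### 3.4 Proof of Proposition A

*Suppose there is a tight point.* Draw the frames and anchors around the layout as described.

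Draw each wall just inside its box, along a path from $u$ to $v$ with one slight bend. Near the bend, use a tiny unit of length and let $uv$ point to the right. The stick of $C$ runs from $(0,1)$ to $(1,0)$, and that of $D$ from $(0,-1)$ to $(1,0)$, both slightly prolonged. The sticks of $A$ and $B$ are short segments perpendicular to these, through $(0,1)$ and $(0,-1)$ respectively. Their nearly horizontal legs cross nothing.

Now fix small $\rho\gg\sigma>0$, and move the vertices by much less than $\sigma$ to a good placement. For the diagonals of a box, use the orthonormal basis close to their directions that has the same angle bisector as $c-a$ and $d-b$. For each edge $uv$, draw the stick of $Y$ through the midpoint of $uv$ in the direction of its label, stopping $\rho$ short of each end. By (G2) and (G3), $u$ and $v$ lie on the prescribed sides.

Near $v$, take coordinates in which the stick lies on the negative $x$-axis and ends at $(-\rho,0)$, and $v=(0,\tau)$ with $0<\tau\ll\sigma$. Let the stick of $Z_v$ be $\{-3\rho\}\times[-2\sigma,2\sigma]$. Draw the two pins along the segments from $(-2\rho,0)$ and $(-3\rho,\sigma)$ to $v$. These segments and the leg of $Y$ meet only at $v$. Everything lies in a narrow cone around the edge, so different edges do not interfere. Do the same at $u$. This realizes the scheme.

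*Suppose the scheme has a realization.* Use the basis of the main block as coordinates. We claim that if a pin at a layout vertex $v$ fails, its loop $T$ encloses all other layout vertices.

Let the pin belong to the edge $uv$, with rod $Y$. First, $u$ is inside $T$. For a side pin, Lemma 5 puts the stick of $Y$ inside $T$, and the leg to $u$ is uncrossed. For a pin on $Z_v$, the crossing of $Y$ and $Z_v$ is inside $T$. From there $Y$ leads to $u$, moving away from the sticks of $T$, so it does not meet $T$.

A rod that is not incident with $v$ and not perpendicular to the sticks of $T$ is disjoint from $T$. In each wall, at least one of $A,B$ is not perpendicular to these sticks. The same holds either for all horizontal rods or for all vertical rods.

In the horizontal case, consider the graph formed by the walls, the horizontal edges and the rods to $P$. Each row induces a 2-connected graph, because it contains a ring of cycles, each attached at two distinct vertices. Each row is joined to $P$ at two vertices. So this graph stays connected when $v$ is deleted, and all its remaining vertices lie inside $T$. The vertical case is the same, with columns and $Q$. This proves the claim.

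Suppose pins fail at three different vertices. Two of the three loops have sticks that are not perpendicular, so these two loops are disjoint. By the claim, each encloses a point of the other, which is impossible.

Hence one of the three parts has no failing pin. Its placement is good, and Lemma 4 gives a solution. ∎

## 4. From schemes to plus systems

A *plus system* also consists of hubs and formal rods, but has no labels or lists. Its rods are grouped into pairs, called *pluses*, each with four distinct hubs. A realization is an arrangement in which the two rods of each plus cross. This crossing divides each rod into a *tail half* and a *head half*.

There is also a set of *demands*. A demand names two halves, belonging to rods in different pluses with no common hub. In a realization these two halves must cross.

**Lemma 6.** *Every scheme can be extended in polynomial time to a plus system that is realizable if the scheme is, and whose realizations restrict to realizations of the scheme.*

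*Proof.* We first remove the labels. Give each rod $S$ a fresh twin $S^+$. Both get the old list of $S$, with each entry $G$ replaced by $G,G^+$ if the label of $S$ is $e_1$ or $e_2$, and by $G^+,G$ otherwise. A realization extends: take a slightly shortened copy of each stick, shifted slightly along the basis vector perpendicular to it.

Conversely, suppose the new lists are realized. Let $d(S)$ be the unit direction of $S$ times the sign of its label. If $S$ is linked to $G$, then $d(S)$ is the unit normal pointing from $G$ to $G^+$. So all rods linked to $G$ have the same $d$. By connectivity, within a block $d$ is constant on the rods labelled $\pm e_1$ and on those labelled $\pm e_2$. This gives the required basis.

Next we remove the lists. Give each rod $S$ a fresh partner $S^\perp$, forming a plus. Demand that the head halves of linked rods cross. For consecutive entries $G,G'$ in the list of $S$, add a plus of fresh rods $R,R^\perp$ and demand that:

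- the tail half of $R$ crosses the head halves of $S^\perp$ and $G$;
- the head half of $R$ crosses the head half of $G'$;
- the head half of $R^\perp$ crosses the head half of $S$.

In a realization, $R$ and $S$ are parallel, and both meet $S^\perp$ before $R^\perp$. So they have the same direction, and $S$ meets $G$ before $G'$.

Conversely, given a realization of the lists, draw $S^\perp$ very short and before all listed crossings of $S$. Draw each $R$ just beside $S$, on the head side of $S^\perp$. Draw a short $R^\perp$ between $G$ and $G'$. ∎

## 5. The crossing gadget

Fix $k\in\{1,2\}$ and four distinct vertices $p,p',q,q'$. A *unit* has three *nodes* $x,y,z$, each adjacent to $4k$ vertices called *poles*:

- the *centre* $x$ is adjacent to $p,p',q,q'$;
- $y$ is adjacent to $p,p'$, and $z$ is adjacent to $q,q'$;
- all other poles are *private*, adjacent to just one vertex of the unit.

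The centre is joined to $y$ and to $z$ by *connectors*. For $k=2$, a connector is an edge. For $k=1$, it is a path of length two whose middle vertex is adjacent to one more private pole.

The gadget $X(p,p';q,q')$ consists of $N$ copies of the unit that share all poles, including the private ones, and nothing else. We write $x_i,y_i,z_i$ for the nodes of copy $i$. The edges $xp,xp',xq,xq'$ are the *arms*. Edges from a node to a pole are read starting at the node.

### 5.1 Drawing the gadget

**Lemma 7.** *Consider a RAC$_k$ drawing together with some rods, in which legs are uncrossed and all crossings are at right angles. Two crossing rods, from $p$ to $p'$ and from $q$ to $q'$, can be replaced by a drawing of $X(p,p';q,q')$ in an arbitrarily small neighbourhood of them, keeping these properties. Each arm follows the corresponding half of a rod. Any number of new rods from $x_i$ to the pole of an arm can be drawn alongside that arm.*

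*Proof.* Let the two sticks lie on the coordinate axes, the first one horizontal. Choose $\eta\ll\varepsilon\ll\lambda/N$, with $\lambda$ so small that only these sticks come within $2\lambda$ of the origin. Put
$$x_i=(i\varepsilon,i\varepsilon),\qquad y_i=x_i+(\lambda,2\eta),\qquad z_i=x_i+(-2\eta,\lambda).$$
The nodes form three small clusters, lying in thin strips along the axes.

From each node draw four *spokes*, one in each axis direction. For $k=1$, a spoke starts at the node. For $k=2$, it is shifted sideways by much less than $\eta$ and is joined to the node by a segment of length $\eta$.

The spokes of the $x_i$, the horizontal spokes of the $y_i$, and the vertical spokes of the $z_i$ run along the sticks. Each stops on the line bisecting the angle between stick and leg, and continues straight to the end of the rod. Each remaining family of $N$ parallel spokes stops on a common line just outside the strips, and continues straight to a nearby private pole.

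For $k=2$, each node has four more edges. They leave exactly in the four axis directions and turn clockwise by $90^\circ$ just outside the cluster, at distinct positions. Each family of $N$ such edges stops on a common line outside the strips and continues straight to a private pole. These four poles lie in the four quadrants around the cluster.

The connector from $x_i$ to $y_i$ bends at $x_i+(\eta,\eta)$ and $y_i-(\eta,\eta)$. The connector to $z_i$ bends at $x_i+(-\eta,\eta)$ and $z_i-(-\eta,\eta)$. For $k=1$, put the middle vertex halfway along. Its third edge leaves the strip perpendicularly and then bends to its pole, as the spokes do.

Every edge has at most $k$ bends. The tiny segments at nodes and the segments at poles are uncrossed, and all other segments are axis-parallel. Anything that crossed an original stick crosses only segments parallel to it.

Finally, an arm is crossed only on its spoke, and not within distance $\eta$ of $x_i$. Closely spaced parallel copies of the spoke, joined to $x_i$ and to the pole, give the additional rods. ∎

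### 5.2 Long and short segments

Now consider any RAC$_k$ drawing of a graph containing the gadget. Subdivide edges at uncrossed points so that each has exactly $k+1$ segments. A *type* is a segment position in the unit. There are at most $c=78$ types, and $A_i$ denotes the segment of type $A$ in copy $i$. Let $L\ge3$ be an integer, fixed in Section 6, and put $N=L^{c+1}$.

We use the following observation repeatedly.

> (∗) No segment crosses two segments that start at the same vertex.

Indeed, both would lie on the perpendicular from that vertex to the segment, and would overlap.

**Lemma 8.** *There are a set $I$ of at least $L$ copies and a division of the types into* long *and* short *such that:*

1. *for each long type $A$, some segment $\ell_A$ of the drawing, its* transversal*, crosses $A_i$ for all $i\in I$;*
2. *for each short type $A$, every segment of the drawing crosses fewer than $|I|/L$ of the $A_i$ with $i\in I$.*

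*Proof.* Start with all copies in $I$ and all types short. While a segment violates statement 2 for some type, declare that type long and keep only the copies in which the segment crosses it. There are at most $c$ steps, and each keeps at least a fraction $1/L$ of the copies. ∎

The words long and short refer only to this lemma, not to Euclidean length. A long type has the same undirected direction in all copies in $I$. By (∗), every type incident with a pole is short.

A *clean sample* is a set of at least three copies from $I$ such that:

- none of them contains a transversal;
- no short segment of a sampled copy is crossed by a transversal or by another sampled copy.

So different sampled copies cross only in perpendicular long segments.

### 5.3 The structure of a clean sample

Fix a clean sample of $M$ copies. A *colouring* colours every undirected direction red or blue, with perpendicular directions coloured differently. A part of the unit is *red* if all its long segments are red, and *blue* likewise. A part with no long segment is both.

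**Lemma 9.** *In every colouring the following statements hold, and they also hold for blue.*

1. *No red subtree of the unit has three poles as its leaves and no other pole.*
2. *At most two red long segments start at any node.*

*Proof.* For statement 1, the images of such a tree in three sampled copies would meet only at the three poles. This gives a $K_{3,3}$ minor in the plane.

For statement 2, suppose $A,B,C$ are three such types. Their transversals are blue, so they do not cross each other. By (∗), they are distinct, and each crosses only its own type among the three. Segments of types $A,B,C$ do not cross each other, being red. Three copies of the node and the interiors of the three transversals again give a $K_{3,3}$ minor. ∎

The *$p$-core* of a copy is $xp\cup xp'$ with the last segment of each arm removed. It is taken to be closed. The *$q$-core* is defined likewise.

**Lemma 10.** *After a rotation of the plane, the following hold.*

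1. *Each arm has exactly one long segment, its second-to-last. This segment is horizontal for $xp,xp'$ and vertical for $xq,xq'$.*
2. *There are at least $M/4-2$ sampled copies whose $p$-cores have pairwise disjoint $y$-ranges and whose $q$-cores have pairwise disjoint $x$-ranges.*

*Proof.* Consider the $4k$ edges from one node to its poles. For $k=1$, call all four *plain*. For $k=2$, call an edge plain if its first segment is short. By Lemma 9(2), at least four edges are plain.

Only the second-to-last segment of a plain edge can be long, so the edge is red or blue. By Lemma 9(1), at most two plain edges are red and at most two are blue. Hence there are exactly four plain edges, two of each colour, and each has a long segment. Their poles form the *red pair* and the *blue pair* of the node.

For both values of $k$, exactly four of the edges to poles therefore start with a long segment. By Lemma 9(2), every connector has a short segment at the node.

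Next, the connector from $x$ to $y$ is red or blue. For $k=2$ this is clear, since only its middle segment can be long. For $k=1$, each of the three edges at the middle vertex has at most one long segment, so two of them share a colour, say red. If one of these two went to the private pole, that pole and the red pair of $x$ or $y$ would contradict Lemma 9(1). So they are the two edges of the connector.

By Lemma 9(1), $x$ and $y$ have the same pair in the colour of their connector. Their only common poles are $p,p'$, so $\{p,p'\}$ is one pair of $x$. Using $z$, the other pair is $\{q,q'\}$.

This holds in *every* colouring. Non-parallel directions can be coloured differently, and non-perpendicular directions can be coloured alike. Statement 1 follows.

We next show that the four long segments starting at $x$ are axis-parallel. For $k=1$ this is statement 1. For $k=2$, suppose one of them, of type $A$, is not. Then $\ell_A$ crosses no sampled arm, and the sets $x_ip\cup x_ip'\cup A_i$ of different sampled copies do not cross. Three of these sets, together with $p$, $p'$ and the interior of $\ell_A$, give a $K_{3,3}$ minor.

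Thus two of these long segments form a horizontal segment through $x_i$. For every $i$, it crosses the same two vertical transversals, one on each side of $x_i$. In particular, the centres have distinct heights. For $k=1$, this and the symmetric argument prove statement 2.

For $k=2$, order the centres by height. A centre other than the first and last lies inside the rectangle bounded by the two transversals and the horizontal segments of its two neighbours. The first segments of its arms are short, so they stay inside this rectangle. The heights of its $p$-core therefore lie strictly between the heights of its neighbours. Keep every second copy, omitting the extremes, and repeat with the axes exchanged. ∎

### 5.4 Bands

For $k=2$, the path $p\,x_i\,p'$ need not be a rod, because it may have a small step at $x_i$. We will instead find exact rods in the spaces between these paths.

A *band* is the closed disc bounded by two rods that have the same ends, have parallel sticks, and are otherwise disjoint. Two bands *cross* if each stick of one crosses each stick of the other, and their intersection, apart from common ends, is the resulting parallelogram.

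**Lemma 11.** *Suppose the legs of each of two bands $B,B'$ avoid the other band, except at common ends. If the bands share any other point, they cross.*

*Proof.* Walk inside $B$ from the shared point to a leg of $B$, avoiding the ends. We meet the boundary of $B'$, necessarily on a stick. This stick has both endpoints outside $B$ and avoids the legs of $B$. So it crosses both sticks of $B$. By the same argument, each of those crosses both sticks of $B'$.

The two sticks of $B'$ cut $B$ into three discs. The outer two contain legs of $B$ and no further boundary points of $B'$ except common ends. So they lie outside $B'$, and the middle one lies inside. ∎

Take the copies from Lemma 10(2), and discard two kinds.

- **The last segments of $xp$ and $xp'$ cross.** There is at most one such copy on each side of the line $pp'$, because two non-crossing two-segment paths from $p$ to $p'$ on one side are nested and cannot both have a right angle. We do the same for $q,q'$.
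- **The last segment of $xp$ crosses $xq\cup xq'$.** This gives a connected set joining $p,q,q'$ whose long segments are all vertical. Three such copies would give a $K_{3,3}$ minor. We do the same for the other three arms.

At most 12 copies are discarded.

In each remaining copy, define a simple path $P_i$ from $p$ to $p'$. Follow the last segments of $xp$ and $xp'$ from their poles until they first meet the $p$-core, and join these two points within the core. The paths $P_i$ are internally disjoint. Number them in their planar order, so that the closed disc $D(i,j)$ bounded by $P_i\cup P_j$ contains exactly $P_i,\dots,P_j$.

*Each disc $D(i,i+1)$ contains a rod from $p$ to $p'$ whose stick is horizontal and whose legs are parts of last segments of arms.* To see this, take a horizontal line that separates the two cores and avoids $p,p'$. It crosses $P_i\cup P_{i+1}$ exactly twice: once on a segment at $p$, and once on a segment at $p'$. The chord between these two points lies in the disc, and is the stick.

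The rods in $D(i-2,i-1)$ and $D(i+1,i+2)$ bound a band $B_i$ with
$$D(i-1,i+1)\subseteq B_i\subseteq D(i-2,i+2).$$
Call these two discs the *inner lane* and the *outer lane* of $B_i$. They have three properties.

- The centre $x_i$ is interior to the inner lane, since its core meets $P_i$ and no other $P_j$.
- Both lanes are bounded by actual edges of sampled copies other than copy $i$. The long segments on their boundaries are parallel to the sticks of $B_i$.
- A point other than $p,p'$ lies in at most five outer lanes.

The same construction for $q,q'$, with its own numbering, gives vertical bands and lanes. Call a copy a *candidate* if both its bands are defined, its horizontal outer lane avoids $q,q'$, and its vertical outer lane avoids $p,p'$.

**Lemma 12.** *If $M\ge1000$, there are at least $M/5$ candidates. The two bands of a candidate cross at right angles, and the legs of each avoid the other.*

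*Proof.* The number of candidates is at least $M/4-2-12-8-20\ge M/5$.

The legs of the horizontal band start at $p$ or $p'$, outside the vertical outer lane. By cleanness and the second kind of discard, they do not cross its boundary. So they avoid the vertical band. The symmetric statement holds as well. Both bands contain the centre, so Lemma 11 applies. ∎

## 6. Proof of Proposition B

By Lemma 6 we may start with a plus system, say with $n$ pluses and $d$ demands. Put
$$M=1000n^2,\qquad K=nM+dM^3,\qquad L=4c^2K^2,\qquad N=L^{c+1}.$$

The graph $G$ has two levels.

- **Level 1.** For each plus, with rods from $p$ to $p'$ and from $q$ to $q'$, take a gadget $X(p,p';q,q')$.
- **Level 2.** Consider a demand whose two halves end at the hubs $s$ and $\tilde s$. For every centre $o$ in the gadget of the first plus and every centre $\tilde o$ in the gadget of the second, take a gadget $X(o,s;\tilde o,\tilde s)$.

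Different gadgets have different private poles. The graph is simple and has size $O(nN+dN^3)$, which is polynomial.

Given a realization, use Lemma 7 to draw the level-1 gadgets one at a time. For each level-2 gadget, draw two rods alongside the arms $os$ and $\tilde o\tilde s$. They cross because the demand is met. Apply Lemma 7 to these pairs one at a time. This gives a RAC$_k$ drawing of $G$.

For the converse, fix a RAC$_k$ drawing of $G$ and apply Lemma 8 to every gadget.

**Step 1: sampling.** From each level-1 gadget, make $M$ independent uniform draws from its set $I$. Then, for each demand and each pair of draws from its two level-1 gadgets, make $M$ such draws from the level-2 gadget attached to the two drawn centres. There are $K$ draws in total. A level-2 draw is *related* to the two level-1 draws that determine its gadget. All other pairs of draws are unrelated.

Let $C,C'$ be different, unrelated draws. Conditional on $C'$ and on the gadget of $C$, the copy $C$ is uniform in its set $I$. By Lemma 8, the probability that the two copies coincide, or that $C'$ crosses a short segment of $C$, is at most $(c^2+1)/L$. The probability that $C$ contains a transversal of its gadget, or has a short segment crossed by one, is at most $(c^2+c)/L$.

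These probabilities sum to at most $2c^2K^2/L<1$. So we can fix the draws so that all samples are clean and the following holds:

> (†) Copies from different, unrelated draws cross only in segments that are long in both.

**Step 2: choosing bands.** Independently for each level-1 gadget, choose a uniformly random candidate. Mark its centre and the eight endpoints of the sticks of its two bands. Marked points are not hubs.

We want each of the $2n$ chosen outer lanes to avoid all hubs other than its ends, and all marked points of other gadgets. For each lane these are at most $13n$ points, chosen independently of the lane. Each lies in the lane with probability at most $5/(M/5)$. The total failure probability is at most $650n^2/M<1$. Fix a successful choice. Each formal rod now has a band.

**Step 3: the bands give an arrangement.** Let $B,B'$ be chosen bands of different gadgets. A leg of $B'$ is part of a short segment, so by (†) it does not cross the boundary of the outer lane of $B$. Its marked endpoint lies outside that lane. Hence the leg avoids $B$, except possibly at a common end. The same holds with the roles exchanged.

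By Lemma 11, the two bands either share only ends or cross. If they cross, the paths $P_i\subseteq B$ and $P'_{j}\subseteq B'$ of the chosen copies traverse the parallelogram between different pairs of opposite sides. So these paths cross. By (†), they do so in long segments, which are parallel to the respective sticks. Thus the bands cross at right angles.

Choose one boundary rod from each band. Together with Lemma 12, this shows that the chosen rods form an arrangement in which the two rods of each plus cross.

**Step 4: the demands are met.** Consider a demand. Let $B,\tilde B$ be the bands of its two rods, let $o,\tilde o$ be their chosen centres, and let $s,\tilde s$ be the hubs at the ends of the demanded halves. Let $B^\perp$ be the other band at $o$. We use the sample of the gadget $X(o,s;\tilde o,\tilde s)$.

Let $P$ be any of the paths from $o$ to $s$ constructed for this sample in Section 5.4. All long segments of $P$ are parallel. The path starts inside the inner lane of $B^\perp$ and ends outside it, so it crosses the boundary of that lane. This boundary comes from draws unrelated to that of $P$. By (†), the long segments of $P$ are perpendicular to the sticks of $B^\perp$, and hence parallel to those of $B$.

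By (†) again, $P$ cannot cross the boundary of the inner lane of $B$. So all these paths lie in $B$, and so do the discs they bound. In particular, the level-2 bands from $o$ to $s$ lie in $B$. Likewise, those from $\tilde o$ to $\tilde s$ lie in $\tilde B$.

By Lemma 12, the two bands of a level-2 candidate cross. So $B$ and $\tilde B$ meet, and by Step 3 they cross.

It remains to check that they cross in the demanded halves. Let $R\subseteq B$ be a boundary rod of that candidate's band from $o$ to $s$. Its stick meets $\tilde B$. Its legs are parts of short segments, and they start at $o$ and $s$, outside the outer lane of $\tilde B$. By (†), they stay outside. Therefore $R$ crosses each stick of $\tilde B$ exactly once, and these sticks separate $o$ from $s$ in the disc $B$.

The rectangle $B\cap B^\perp$ contains $o$. It is disjoint from $\tilde B$, since $B^\perp$ and $\tilde B$ have parallel sticks and so do not cross. Moving towards $s$, a boundary rod of $B$ therefore meets first $B^\perp$ and then $\tilde B$. The symmetric statement holds for $\tilde B$. So the demand is met.

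We have realized the plus system with every hub at its position in the drawing. Lemma 6 completes the proof of Proposition B, and hence of Theorem 1. ∎

## 7. Proof of Theorem 2

Apply Propositions A and B to the system
$$e+e<t_0,\qquad t_i^2<e\,t_{i+1}\quad(0\le i\le r).$$
It has the tight point $e=1$, $t_i=2^{2^i}$. So the resulting graph, which has $r^{O(1)}$ vertices, has a RAC$_k$ drawing.

In any such drawing, the layout vertices of one part form a good placement in suitable orthonormal coordinates. Lemma 4 gives a solution, and every solution has $t_r>2^{2^r}e$.

Consider the row of the last quadratic constraint. Its minor box has $X_1>t_r$, so two vertices are more than $t_r$ apart. By (1), the major square for $e$ in this row has $h>0$. By (2), its quantities $X_i,Y_i$ are positive and satisfy $X_i<e$ and $Y_1Y_2<e^2$. So one of its diagonals is shorter than $\sqrt2\,e$. The ratio of the two distances exceeds $2^{2^r}/\sqrt2$, and the theorem follows. ∎

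The reductions use vertices of large degree and edges with many crossings. They do not decide whether Theorem 1 persists when either quantity is bounded.
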